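\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{\bf A short proof of the logarithmic Lieb-Thirring inequality
for two-dimensional Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The logarithmic Lieb-Thirring inequality of Kova\v{r}\'{\i}k, Vugalter and
Weidl is given a short, self-contained proof with explicit constants. The
argument uses neither Bessel functions nor the Laptev-Netrusov estimate, which
it recovers along the way.
\end{abstract}

\section{Introduction}

The negative eigenvalues $-\lambda_j$ of the operator $-\frac{d^2}{dx^2}-V$
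on the line obey the borderline Lieb-Thirring inequality
\begin{equation} \label{oned}
\sum_j\, \lambda_j^{1/2} \, \leq \, L\, \int_{\R} V_+(x)\, dx\, ,
\end{equation}
due to Weidl \cite{We}. Its right side is linear in $V$, which is the true
order of the left side for both small and large potentials.

In the plane no power of $\lambda_j$ can play this role. The moments
$\sum_j\lambda_j^\gamma$ are controlled by $\int V_+^{\gamma+1}$ for
$\gamma>0$, \cite{LT}, but the optimal constant blows up as $\gamma\to0$, see
\cite{FI} for its value at small $\gamma$. Moreover, for a regular well
$V\geq0$ the operator $-\Delta-\alpha V$ has an eigenvalue for every $\alpha>0$,
and $|\ln\lambda_1|^{-1}$ is of order $\alpha$ as $\alpha\to0$, \cite{Si}.
Kova\v{r}\'{\i}k, Vugalter and Weidl \cite{KVW} therefore introduced the functions
\begin{equation}
F_s(\lambda) := \frac{1}{\max\{1,\, -\ln (s^2\lambda)\}}\, ,\qquad s,\lambda>0\, ,
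\end{equation}
and bounded $\sum_j F_s(\lambda_j)$ by an expression of first order in $V$.

Their proof treats radial functions by means of three Green functions built
from $I_0$ and $K_0$, with separate lemmata for the ground state and for the
higher eigenvalues. For the remaining functions it quotes an eigenvalue
estimate of Laptev and Netrusov \cite[Thm.~1.2]{LN}. See \cite[Sec.~7]{Sh}
for estimates of the latter type in Orlicz norms, and \cite{FK} for a use of the
ideas of \cite{KVW} for the Pauli operator.

\vspace{0.15cm}

The purpose of this note is to derive both parts from one elementary lemma on
the half-line. Two observations, which we have not found in the literature,
make this possible. First, in the variable $t=\ln|x|$ the energy $-\lambda$ acts
on radial functions in $|x|>1$ like an angular momentum of size $F_1(\lambda)$.
Second, the angular dependence of $V$ can be removed by a single application of
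the Lieb-Thirring trace inequality, once finitely many eigenvalues of a rotation
invariant operator have been set aside.

The other ingredients are known. The partition in Lemma \ref{halfline} is the
one by which Weidl proved \eqref{oned}. The separation of radial functions is
used in \cite{So,BL,KVW}. For radial potentials, summing over angular momenta
with the help of \eqref{oned} and applying Bargmann's bound \cite{B} in the
variable $t$ are methods of \cite{La,CKMW,LS}. The trace inequality was applied
to Birman-Schwinger operators already in \cite{LT}, and on the sphere and the
torus in \cite{I}.

\vspace{0.15cm}

Section \ref{main} contains the statement and section \ref{proof} the proof.
In section \ref{application} we record the resulting constants for quantum layers.

\section{Main results}
\label{main}

For $0\leq V\in L^1_{loc}(\R^2)$ consider the quadratic form
\begin{equation} \label{qform}
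Q_V[u] = \int_{\R^2} \left(|\nabla u|^2 -V|u|^2\right) dx\, ,
\qquad u\in C_0^{\infty}(\R^2)\, .
\end{equation}
We write $\R_+=(0,\infty)$, $B(s)=\{x\in\R^2: |x|<s\}$ and, in polar coordinates,
$$
\|V\|_{L^1(\R_+, L^p(\Sp^1))} = \int_0^{\infty}
\left(\int_0^{2\pi} |V(r,\theta)|^p\, d\theta\right)^{1/p} r\, dr\, .
$$
The following is \cite[Thm.~1]{KVW}, with values for the constants.

\begin{Theorem} \label{2dim}
Let $1<p<\infty$ and let $V\geq0$ belong to $L^1_{loc}(\R^2,|\ln|x||\,dx)$ and to
$L^1(\R_+,L^p(\Sp^1))$. Then $Q_V$ is bounded from below and closable. The
operator $-\Delta-V$ defined by its closure has discrete negative spectrum
$\{-\lambda_j\}$, and for every $s>0$
\begin{equation} \label{ineq}
\sum_j F_s(\lambda_j) \, \leq \, c_1\, \|V\ln(|x|/s)\|_{L^1(B(s))}
+ c_p\, \|V\|_{L^1(\R_+, L^p(\Sp^1))}\, ,
\end{equation}
where
$$
c_1=\frac{3}{2\pi}\, ,\qquad c_p=(2\pi)^{-1/p}\left(6+\frac{12\,p}{p-1}\right).
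$$
If $V$ is radial, then
\begin{equation} \label{radial}
\sum_j F_s(\lambda_j) \, \leq \, \frac{3}{2\pi}\, \|V\ln(|x|/s)\|_{L^1(B(s))}
+ \frac 9\pi\, \|V\|_{L^1(\R^2)}\, .
\end{equation}
\end{Theorem}

\begin{Remark}
The standing assumption $\sigma_{ess}(-\Delta-V)=[0,\infty)$ of \cite{KVW} is
not needed.
\end{Remark}

\begin{Remark}
Besides the variational and Birman-Schwinger principles, the proof quotes only
the general trace inequality of Lieb and Thirring \cite{LT}, see also \cite{A}:
if $X,Y$ are bounded non-negative operators, $X$ is compact and $p\geq1$, then
\begin{equation} \label{trace}
\tr\, (X^{1/2}\,Y X^{1/2})^p \, \leq \, \tr\, (X^{p/2}\,Y^p X^{p/2})\, .
\end{equation}
\end{Remark}

\section{Proof of Theorem \ref{2dim}}
\label{proof}

Replacing $V(x)$ by $s^2V(sx)$, we may take $s=1$. Let $R(V)$ denote the right
side of \eqref{ineq} in this case.

The index $\ind a$ of a quadratic form $a$ is the supremum of the dimensions of
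subspaces on which $a$ is negative definite. It is subadditive, and it is at most
$n$ if $a\geq0$ on a subspace of codimension $n$. Let $N(\lambda)$ be the index
of $Q_V[u]+\lambda\|u\|^2$ on $C_0^\infty(\R^2)$. We shall prove that
\begin{equation} \label{goal}
\int_0^1 N(e^{-1/y})\, dy \, \leq \, R(V)\, ,
\end{equation}
and deduce the theorem from this at the end.

\vspace{0.15cm}

Put $r=e^t$ and regard functions on $\R^2$ as functions on the cylinder
$Z=\R\times\Sp^1$, which carries the measure $dt\,d\theta/2\pi$ and the gradient
$(\partial_t,\partial_\theta)$. With $\langle\cdot\rangle$ denoting the mean over
$\theta$, set
$$
U=e^{2t}\,V,\qquad W=\langle U\rangle,\qquad w=\langle U^p\rangle^{1/p}\, .
$$
Then $W\leq w$, and
\begin{equation} \label{R}
R(V)=3\int_{-\infty}^0 |t|\,W\, dt+\left(6+\frac{12\,p}{p-1}\right)\int_\R w\, dt\, .
\end{equation}
Given $u\in C_0^\infty(\R^2)$, let $f=\langle u\rangle$, $g=f-f(0)$ and $v=u-f$.
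The Dirichlet integral of $u$ is the sum of those of $f$ and $v$, and
$\langle|u|^2\rangle\geq|f|^2$. Furthermore,
$$
|u|^2\leq 3\left(|g|^2+|f(0)|^2+|v|^2\right) \ \ \text{for } t<0,\qquad
|u|^2\leq 3\left(|f|^2+|v|^2\right) \ \ \text{for } t>0 .
$$
Hence
$$
\frac{Q_V[u]+\lambda\|u\|^2}{2\pi}
=\int_Z \left(|\nabla u|^2+\lambda e^{2t}|u|^2-U|u|^2\right)
\, \geq \, a_1[g]+a_{2,\lambda}[f]+a_3[v]\, ,
$$
where
\begin{align*}
a_1[g] & = \int_{-\infty}^0\left(|g'|^2-3W|g|^2\right)dt\, ,\\
a_{2,\lambda}[f] & = \int_0^\infty\left(|f'|^2+\lambda e^{2t}|f|^2-3W|f|^2\right)dt
-3\,|f(0)|^2\int_{-\infty}^0W\,dt\, ,\\
a_3[v] & = \int_Z\left(|\nabla v|^2-3U|v|^2\right).
\end{align*}
We consider these forms on the spaces of all $g$, $f$ and $v$ obtained in this
way. By subadditivity,
\begin{equation} \label{split}
N(\lambda)\, \leq \, \ind a_1+\ind a_{2,\lambda}+\ind a_3\, .
\end{equation}

The first term is covered by Bargmann's argument. Suppose that $a_1$ is negative
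definite on the span of $g_1,\dots,g_n$, chosen so that the $g_i'$ are orthonormal
in $L^2(-\infty,0)$. Since $g_i(t)=-\int_t^0g_i'$, Bessel's inequality gives
$\sum_i|g_i(t)|^2\leq|t|$ for $t<0$. Summing the inequalities $a_1[g_i]<0$ we find
\begin{equation} \label{first}
\ind a_1\, \leq \, 3\int_{-\infty}^0|t|\,W\,dt\, .
\end{equation}
The other two terms both rest on the next lemma.

\begin{Lemma} \label{halfline}
Let $\nu$ be a finite measure on $[0,\infty)$ without atoms in $\R_+$. There is
a non-increasing function $M\geq0$ on $\R_+$ with
$\int_0^\infty M(y)\,dy=2\,\nu([0,\infty))$ and with the following property.
If $y>0$ and a continuous function $q\geq0$ satisfies
\begin{equation} \label{cond}
|I|\int_I q\,dt\, \geq \, 1\quad\text{for all bounded intervals } I\subset[0,\infty)
\text{ with } |I|\geq 1/y\, ,
\end{equation}
then the form
$$
\int_0^\infty\left(|f'|^2+q|f|^2\right)dt-\int_{[0,\infty)}|f|^2\,d\nu\, ,
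\qquad f\in H^1(\R_+),\ \ q|f|^2\in L^1(\R_+),
$$
has index at most $M(y)$.
\end{Lemma}

\begin{proof}
Starting from $t_1=0$, choose consecutive intervals $I_k=[t_k,t_k+\ell_k)$ with
$\ell_k\,\nu(I_k)=\frac12$, and stop if no mass is left. This is possible because
$\ell\,\nu([t_k,t_k+\ell))$ grows continuously from $0$ to $\infty$ with $\ell$.
As $\nu$ is finite, the $\ell_k$ are bounded away from zero, so the $I_k$ carry
all of $\nu$. Let $M(y)=\#\{k:\ell_k<1/y\}$. Then
$\int_0^\infty M\,dy=\sum_k\ell_k^{-1}=2\,\nu([0,\infty))$.

For $t,t'\in I_k$ we have $|f(t)|^2\leq 2\ell_k\int_{I_k}|f'|^2+2|f(t')|^2$, whence
$$
\int_{I_k}|f|^2\,d\nu\, \leq \, \int_{I_k}|f'|^2\,dt+\ell_k^{-1}\,\inf_{I_k}|f|^2\, .
$$
If $\ell_k\geq1/y$, the last term is at most $\int_{I_k}q|f|^2\,dt$ by \eqref{cond}.
On each of the other $M(y)$ intervals it vanishes once we require $f(t_k)=0$.
Under these $M(y)$ linear conditions the form is non-negative.
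\end{proof}

\noindent Condition \eqref{cond} clearly holds for $q=y^2$. When $y<1$ it also
holds for $q=e^{2t-1/y}$, because for $|I|=\ell\geq1/y$ Jensen's inequality gives
$\ell\int_Iq\,dt\geq\ell^2e^{\ell-1/y}\geq1$. We apply the lemma with the latter
$q$ and with the measure $\nu$ that has density $3W$ on $\R_+$ and an atom of mass
$3\int_{-\infty}^0W\,dt$ at zero. The result is
\begin{equation} \label{second}
\int_0^1\ind a_{2,\,e^{-1/y}}\ dy\, \leq \, \int_0^1M(y)\,dy\, \leq \, 6\int_\R W\,dt\, .
\end{equation}
It remains to deal with the functions of mean zero.

\begin{Lemma} \label{nonradial}
Let $U\geq0$ be a function on $Z$ with $w=\langle U^p\rangle^{1/p}\in L^1(\R)$.
On the bounded functions $v\in H^1(Z)$ with $\langle v\rangle=0$, the form
$\int_Z(|\nabla v|^2-U|v|^2)$ has index at most $\frac{4p}{p-1}\int_\R w\,dt$.
\end{Lemma}

\begin{proof}
Write $U=w(t)\,\Phi(t,\theta)$ with $\Phi\geq0$ and $\langle\Phi^p\rangle\leq1$.
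Only this factorization will be used. We may assume that $w$ and $\Phi$ are
bounded: a finite-dimensional subspace on which the form is negative definite
keeps this property when they are replaced by $\min\{w,k\}$ and $\min\{\Phi,k\}$
with $k$ large.

Let $G$ be the inverse of $-\partial_t^2-\partial_\theta^2$ on the functions of
mean zero in $L^2(Z)$, extended by zero to their orthogonal complement, and let
$K=w^{1/2}Gw^{1/2}$. For $T\geq0$ let $n(\tau,T)$ be the dimension of the spectral
subspace of $T$ for $(\tau,\infty)$. By the Birman-Schwinger principle the index
in question is at most $n(1,\Phi^{1/2}K\Phi^{1/2})$.

On the Fourier mode $e^{im\theta}$, $m\neq0$, the operator $K$ acts as
$K_m=w^{1/2}(-\partial_t^2+m^2)^{-1}w^{1/2}$, and $n(\tau,K_m)$ is the index of
$\int_\R(|f'|^2+m^2|f|^2-\tau^{-1}w|f|^2)\,dt$ on $H^1(\R)$. Apply Lemma
\ref{halfline} on each half-line with $d\nu=\tau^{-1}w\,dt$, $y=|m|$ and $q=m^2$.
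If $M$ is the sum of the two functions it provides, then
\begin{equation} \label{weak}
n(\tau,K)\, \leq \, \sum_{m\neq0}M(|m|)\, \leq \, 2\int_0^\infty M(y)\,dy
\, = \, \frac4\tau\int_\R w\,dt\, ,\qquad\tau>0\, .
\end{equation}
In particular $K$ is compact. Its positive eigenvalues $\mu_j$ have orthonormal
eigenfunctions of the form $e_j=\varphi_j(t)\,e^{im_j\theta}$. Since $|e_j|$ does
not depend on $\theta$, we have $\int_Z\Phi^p|e_j|^2\leq1$.

Write $K=K'+X$, where $K'$ contains the eigenvalues $\mu_j>1$ and $X$ the others.
The operators $\Phi^{1/2}X\Phi^{1/2}$ and $X^{1/2}\Phi X^{1/2}$ have the same
positive eigenvalues. Thus, by \eqref{trace},
\begin{align*}
n(1,\Phi^{1/2}K\Phi^{1/2})\, & \leq \, \rank K'+\tr\,(X^{1/2}\Phi X^{1/2})^p
\, \leq \, \rank K'+\sum_{\mu_j\leq1}\mu_j^p\int_Z\Phi^p|e_j|^2\\
& \leq \, \sum_j\min\{1,\mu_j\}^p\, = \, p\int_0^1\tau^{p-1}\,n(\tau,K)\,d\tau\, .
\end{align*}
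Inserting \eqref{weak} gives the claim.
\end{proof}

\noindent The functions $v=u-\langle u\rangle$ are bounded, and they lie in
$H^1(Z)$ because $\langle|v|^2\rangle\leq\langle|\partial_\theta v|^2\rangle$.
Lemma \ref{nonradial} for $3U$ therefore yields
$\ind a_3\leq\frac{12p}{p-1}\int_\R w\,dt$. Together with
\eqref{R}--\eqref{first}, \eqref{second} and $W\leq w$, this proves \eqref{goal}.

\vspace{0.15cm}

We turn to semi-boundedness. As $N$ is non-increasing, \eqref{goal} shows that
$N(e^{-1})=0$ for every potential with $R<1$. Given $\eps\in(0,1)$, dominated
convergence provides a $k$ with $R(\eps^{-1}(V-k)_+)<1$. Consequently
$$
\int_{\R^2}V|u|^2\,dx\, \leq \, \eps\,\|\nabla u\|^2+(k+\eps)\,\|u\|^2,
\qquad u\in C_0^\infty(\R^2)\, .
$$
So $Q_V$ is bounded from below and closable, and its closure has domain $H^1(\R^2)$.

By the variational principle, $N(\lambda)$ is the dimension of the spectral
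subspace of $-\Delta-V$ for $(-\infty,-\lambda)$. It is finite for all $\lambda>0$
by \eqref{goal}, so the negative spectrum is discrete. For $0<y<1$ the inequality
$F_1(\lambda_j)>y$ means that $\lambda_j>e^{-1/y}$. Hence the left side of
\eqref{goal} equals $\sum_jF_1(\lambda_j)$, and \eqref{ineq} follows. For radial
$V$ we have $\|V\|_{L^1(\R_+,L^p(\Sp^1))}=(2\pi)^{1/p-1}\|V\|_{L^1(\R^2)}$ for
every $p$, and $p\to\infty$ gives \eqref{radial}. This proves Theorem \ref{2dim}.
\qed

\begin{Remark}
Let $b>0$. If in Lemma \ref{nonradial} we keep the mode $m=0$ and use
$G=(-\partial_t^2-\partial_\theta^2+b)^{-1}$, then the sum in \eqref{weak} becomes
$\sum_{m}M(\sqrt{m^2+b}\,)\leq(2+b^{-1/2})\int_0^\infty M\,dy$. Hence
$-\Delta+b|x|^{-2}-V$ has at most
$$
\frac{2p}{p-1}\,\left(2+b^{-1/2}\right)(2\pi)^{-1/p}\,\|V\|_{L^1(\R_+,L^p(\Sp^1))}
$$
negative eigenvalues. This is the estimate of \cite{LN} quoted in \cite{KVW}.
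\end{Remark}

\section{Application}
\label{application}

The passage from Theorem \ref{2dim} to quantum layers is due to
\cite[Sec.~4]{KVW}; we only keep track of the constants. Let
$\Omega=\R^2\times(0,d)$ and $\phi(x_3)=\sqrt{2/d}\,\sin(\pi x_3/d)$. Denote by
$-\tilde\lambda_j$ the negative eigenvalues of $H_V=-\Delta-\pi^2/d^2-V$ in
$L^2(\Omega)$ with Dirichlet boundary conditions. Let $L_{0,3}$ be the constant in
the Cwikel-Lieb-Rozenblum inequality, see \cite{FLW}, by which $-\Delta-V$ in
$L^2(\R^3)$ has at most $L_{0,3}\int V_+^{3/2}$ negative eigenvalues.

\begin{Theorem}
Let $0\leq V\in L^{3/2}(\Omega)$, and suppose that Theorem \ref{2dim} applies to
$\tilde V=\int_0^dV\phi^2\,dx_3$. Then for every $s>0$
\begin{align*}
\sum_jF_s(\tilde\lambda_j)\, \leq \ & \frac3\pi\,\|\tilde V\ln(|x|/s)\|_{L^1(B(s))}
+2c_p\,\|\tilde V\|_{L^1(\R_+,L^p(\Sp^1))}\\
& +\left(\frac83\right)^{3/2}L_{0,3}\int_\Omega V^{3/2}\,dx\, .
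\end{align*}
\end{Theorem}

\begin{proof}
Write $u\in H_0^1(\Omega)$ as $\psi(x_1,x_2)\,\phi(x_3)+\eta$, where $\eta$ is
orthogonal to $\phi$ in $x_3$. Then $\|\nabla\eta\|^2\geq4\pi^2d^{-2}\|\eta\|^2$
and $|u|^2\leq2|\psi\phi|^2+2|\eta|^2$, so the form of $H_V$ is at least
$$
Q_{2\tilde V}[\psi]+\frac34\int_\Omega\left(|\nabla\eta|^2-\frac83\,V|\eta|^2\right)dx\, .
$$
Apply \eqref{ineq} to the first term. For the second, extend $\eta$ and $V$ by zero
and use $F_s\leq1$ and the Cwikel-Lieb-Rozenblum inequality.
\end{proof}

\end{document}
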